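\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}
\newcommand{\prob}{\mathbb{P}}
\newcommand{\expt}{\mathbb{E}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\ep}{\epsilon}
\newcommand{\sig}{\sigma}
\newcommand{\la}{\lambda}
\newcommand{\scrE}{\mathcal{E}}
\newcommand{\Arch}{\mathfrak{Arch}}

\title{Sharp circular support and exponential bounds\\ in random sorting networks}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
Dauvergne and Vir\'ag showed that limiting trajectories in a uniform random sorting network are $\pi\sqrt{1-y^2}$-Lipschitz, and Dauvergne then showed that they are sine curves. Neither result gives a rate. We prove that the Lipschitz bound holds for all $n$ particles at once, up to an error $O(\sqrt{\log n/n})$. The exponent $1/2$ is optimal, since the top particle has Gaussian fluctuations of order $n^{-1/2}$. We also show that, for small fixed $\ep$, the probability that some trajectory is $\ep$-far from every sine curve is $e^{-\Theta(n)}$. Finally, we prove the conjecture of Dauvergne and Vir\'ag that the first $O(n)$ swaps determine the global trajectory of a typical particle.
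\end{abstract}

\section{Introduction}

Place particles $1,\dots,n$ in increasing order at positions $1,\dots,n$, and let the letter $k$ stand for the swap of the particles at positions $k$ and $k+1$. A {\bf sorting network} is a word $(K_1,\dots,K_N)$ of length $N=\binom n2$ that reverses the order. Every pair of particles then swaps exactly once. Write $\sig(x,t)$ for the position of particle $x$ after $\lfloor t\rfloor$ swaps. The {\bf global trajectory} and the {\bf angle} of $x$ are
$$
\sig_G(x,t)=\frac{2\sig(x,Nt)}n-1,\qquad \theta_x(t)=\frac1\pi\arccos\sig_G(x,t),\qquad t\in[0,1].
$$
Throughout, $\sig$ is a uniform $n$-element sorting network. Unless stated otherwise, $c$ and $C$ are positive absolute constants that may change from line to line.

\medskip

Angel, Holroyd, Romik and Vir\'ag \cite{AHRV} conjectured that global trajectories approach sine curves. The main theorem of Dauvergne and Vir\'ag \cite[Theorem 1.4]{DV} says that every subsequential limit of a uniformly chosen trajectory is $\pi\sqrt{1-y^2}$-Lipschitz. Equivalently, its angle is $1$-Lipschitz. Dauvergne \cite{D} went on to prove the full conjecture. Both results are qualitative, and we know of no error rate for either. Our main theorem is a finite-$n$ form of the Lipschitz bound that covers every particle.

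\begin{theorem}\label{T:main}
For all $n\ge2$ and $\ep\in(0,1]$, with probability at least $1-C\ep^{-2}e^{-cn\ep^2}$,
\begin{equation}\label{E:lip}
|\theta_x(t)-\theta_x(s)|\le|t-s|+\ep\qquad\text{for all }x\in\{1,\dots,n\}\text{ and }s,t\in[0,1].
\end{equation}
\end{theorem}

This gives a rate for the elliptical support and for the edge trajectories of \cite[Theorems 1.5 and 1.6]{DV}.

\begin{corollary}\label{C:ellipse}
With probability at least $1-1/n$, for all $x$ and $t$,
$$
|\sig_G(x,t)-a_x\cos\pi t|\le\sqrt{1-a_x^2}\,\sin\pi t+C\sqrt{\frac{\log n}n},\qquad\text{where }a_x=\sig_G(x,0).
$$
In particular, particle $n-k$ stays within $C\sqrt{(k+\log n)/n}$ of $\cos\pi t$.
\end{corollary}

The next theorem shows that \eqref{E:lip} cannot hold with high probability when $\ep=O(n^{-1/2})$. So the error in Theorem \ref{T:main} is optimal up to the factor $\sqrt{\log n}$.

\begin{theorem}\label{T:clt}
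For each $t\in(0,1)$, $\sqrt n\,(\theta_n(t)-t)$ converges in distribution to a centred Gaussian of variance $1/4$.
\end{theorem}

\subsection{Sine curve theorems}

For $P=(P_1,P_2)\in\mathbb R^2$, let $s_P(t)=P_1\cos\pi t+P_2\sin\pi t$. Let $\Arch$ be the probability measure on the unit disk with density $(2\pi\sqrt{1-|P|^2})^{-1}$. Its projection to every direction is uniform on $[-1,1]$. We write $\|\cdot\|_u$ for the uniform norm on $[0,1]$.

Theorems 1 and 5 of \cite{D} give the conclusion of the next theorem with probability $1-o(1)$. We find the exponential order of the failure probability.

\begin{theorem}\label{T:sine}
For every $\ep>0$ there is $c_\ep>0$ such that the following holds for large $n$ with probability at least $1-e^{-c_\ep n}$. There are points $P^1,\dots,P^n$ in the closed unit disk with
$$
\max_x\|\sig_G(x,\cdot)-s_{P^x}\|_u\le\ep,
$$
whose empirical measure is within $\ep$ of $\Arch$ in the L\'evy--Prokhorov metric.

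Conversely, if $\ep<1/6$ and $n$ is large, then with probability at least $e^{-5n}$ some trajectory is at distance more than $\ep$ from every $s_P$.
\end{theorem}

For $h\in(0,1)$, let $S_h(x,\cdot)$ be the curve $s_P$ that agrees with $\sig_G(x,\cdot)$ at times $0$ and $h$. Our last theorem proves Conjecture 8.5 of \cite{DV}.

\begin{theorem}\label{T:predict}
Let $J$ be uniform on $\{1,\dots,n\}$ and independent of $\sig$. For every $\ep>0$ and every sufficiently large integer $L$,
$$
\liminf_{n\to\infty}\prob\big(\|\sig_G(J,\cdot)-S_{2L/n}(J,\cdot)\|_u<\ep\big)\ge1-\ep.
$$
\end{theorem}

We do not obtain a polynomial rate in the sine curve theorem for particles away from the edge; see Section \ref{S:open}.

\subsection*{Related Work}

Theorems \ref{T:main} and \ref{T:clt} use neither the local limit of sorting networks nor the results of \cite{DV,D}. Theorems \ref{T:sine} and \ref{T:predict} do use them. They rely on the local limit \cite{ADHV,GR}, on the existence of local speeds \cite{DV}, and on Dauvergne's computation of the speed distribution \cite{D}.

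The closest work to Sections \ref{S:exact} and \ref{S:fluct} is that of Marciniak and \'Sniady \cite{MS1,MS2}. They found the cumulants of the threshold for Schensted insertion into a random tableau, and proved Gaussian fluctuations. We borrow from them the idea of computing moments by inserting a monotone run of letters. The same sums over strips arise in both problems, so given Proposition \ref{P:exact}, their results should give another route to Theorem \ref{T:clt}. Our proof uses a discrete loop equation in the style of \cite{BGG}. Gorin and Xu \cite{GX} studied swap times at a bounded distance from the edge.

The coupling in Lemma \ref{L:azuma} and the decomposition into clusters are adapted from \cite{ADHV}. The characterization of the limit as an energy minimizer is due to Brenier \cite{B} and to Rahman, Vir\'ag and Vizer \cite{RVV}. Passing from most particles to all particles by ruling out double crossings is an idea from \cite{D}.

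\subsection*{Overview of the proofs and structure of the paper}

The particle at the top moves only downward for the next $N$ steps, and no particle can pass it in that direction. In Section \ref{S:exact} we compute the Laplace transform of its hitting times exactly. In Section \ref{S:fluct} we deduce Gaussian tails and Theorem \ref{T:clt}. In Section \ref{S:lip} we use top particles started at a grid of times as barriers, which proves Theorem \ref{T:main}.

In Section \ref{S:energy} we show that the kinetic energy of a block of $O(n)$ swaps is exponentially unlikely to exceed its limiting value. A union bound then controls all blocks at once. In Section \ref{S:sine}, Wirtinger's inequality turns this into Theorem \ref{T:sine}. The same energy comparison gives Theorem \ref{T:predict}.

\section{Preliminaries}

Extend the swap sequence to $\Z$ by $K_{j+N}=n-K_j$. The trajectories then extend to all times, with $\sig(x,t+N)=n+1-\sig(x,t)$. Any $N$ consecutive letters form a uniform sorting network \cite{AHRV}. We call this {\bf stationarity}.

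The uniform law is also preserved by reversing the word, and by the reflection $K_j\mapsto n-K_j$. Reversal and stationarity show that $(K_1,\dots,K_k)$ has the law of $(K_k,\dots,K_1)$. Reversal combined with reflection replaces $\sig(x,k)$ by $n+1-\sig(x,N-k)$. Hence for integers $0\le k\le N$,
\begin{equation}\label{E:sym}
\sig(\cdot,k)\stackrel d=\sig(\cdot,k)^{-1},\qquad \sig(n,k)\stackrel d=n+1-\sig(n,N-k).
\end{equation}

We draw Young diagrams with row $1$ on top. Let $f^\la$ be the number of standard tableaux of shape $\la$, let $\rho(\la)=f^\la/|\la|!$, and let $\delta=(n-1,\dots,1)$. A tableau is {\bf increasing} if its rows and columns strictly increase. Its {\bf reading word} lists the rows from bottom to top, each from left to right. A word is {\bf reduced} if no pair of particles swaps twice.

\begin{theorem}[Edelman and Greene \cite{EG}]\label{T:EG}
(i) The number of reduced words of a permutation $v$ is $\sum_Tf^{\mathrm{shape}(T)}$, summed over increasing tableaux $T$ whose reading word is a reduced word of $v$. For the reverse permutation the only such tableau is $T_0$, which has shape $\delta$ and row $j$ equal to $j,j+1,\dots,n-1$.

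(ii) Start from a standard tableau of shape $\delta$ and repeat the following step $N$ times. Record the column of the largest remaining entry and delete that entry. Slide into the hole the larger of the entries above it and to its left, and continue until there is neither. The recorded columns form a sorting network, and this map is a bijection.
\end{theorem}

For a finite set $A$ of rows, let $\la+A$ be obtained by adding one box to each row in $A$. Set $\rho(\la+A)=0$ if this is not a diagram. Recall the Frobenius formula $\rho(\la)=\prod_{a<b\le r}(l_a-l_b)/\prod_{a\le r}l_a!$, where $l_a=\la_a+r-a$ and $r$ is at least the number of rows. If $A,B$ are disjoint and $\la+A$, $\la+B$ are diagrams, it gives
\begin{equation}\label{E:pair}
\frac{\rho(\la+A+B)\,\rho(\la)}{\rho(\la+A)\,\rho(\la+B)}=\prod_{a\in A,\,b\in B}\frac{d_{ab}^2}{d_{ab}^2-1},\qquad d_{ab}=|l_a-l_b|\ge2.
\end{equation}

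\subsection{The local limit}

The next theorem is used only in Section \ref{S:energy}. Convergence and part (i) are from \cite{ADHV}; see also \cite[Theorem 2.5]{DV}. Part (ii) is \cite[Theorems 1.7, 1.8 and Lemma 3.2]{DV}. Part (iii) is \cite[Theorem 7]{D}.

\begin{theorem}\label{T:local}
There is a swap process $U$ on $\Z$ with the following properties. Suppose $x_n/n\to(1+\alpha)/2$ with $|\alpha|<1$, and let $r=\sqrt{1-\alpha^2}$. Then $\sig(x_n+x,nt/r)-x_n$ converges in distribution to $U(x,t)$. The topology is Skorokhod convergence of the position of each particle and of the occupant of each position.

(i) For each $t$, almost surely no swap occurs at time $t$, and a bi-infinite sequence of particles has not moved by time $t$.

(ii) Let $Q(t)$ be the number of swaps of particle $0$ by time $t$. Then $\expt Q(t)=8t/\pi$, and $Q(t)/t$ converges in $L^1$. Also, $U(0,t)/t$ converges almost surely to a speed $S$.

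(iii) $S$ has the arcsine law on $[-\pi,\pi]$. In particular, $\expt S^2=\pi^2/2$.
\end{theorem}

\section{Hitting times of the top particle}\label{S:exact}

Particle $n$ moves only downward during the first $N$ steps. For $1\le i\le n-1$, let $H_i$ be the step at which it reaches position $i$. Let $\tau_i$ be the $H_i$-th smallest of $N$ independent uniform variables on $[0,1]$, taken independent of $\sig$. By \eqref{E:sym}, $H_i\stackrel d=N+1-H_{n-i}$, and so
\begin{equation}\label{E:flip}
\tau_i\stackrel d=1-\tau_{n-i}.
\end{equation}
Write $q(A)=\rho(\delta+A)/\rho(\delta)$.

\begin{prop}\label{P:exact}
For $m\ge0$,
$$
\frac{\expt\tau_i^m}{m!}=\sum_{B\subset\{i+1,i+2,\dots\},\ |B|=m}q(B).
$$
Also, the sum of $q(B)$ over all sets $B$ of $m$ rows is $1/m!$.
\end{prop}

\begin{proof}
Let $m\ge1$. The label of the particle at position $n$ is nonincreasing in time. Let $H_i'$ be the step at which it first becomes at most $i$. By \eqref{E:sym}, $H_i'\stackrel d=H_i$. The moments of uniform order statistics then give
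\begin{equation}\label{E:moment}
\frac{\expt\tau_i^m}{m!}=\frac{N!}{(N+m)!}\,\expt\binom{H_i'+m-1}m.
\end{equation}
The binomial coefficient counts the ways to insert the letters $n+m-1,\dots,n+1,n$, in this order, before the $H_i'$-th letter of the network. Let $W_a$ be the set of words obtained by inserting these letters into some sorting network so that the letter $n$ comes while particle $a$ is at position $n$. Since there are $f^\delta$ networks, \eqref{E:moment} equals
\begin{equation}\label{E:count}
\frac1{\rho(\delta)(N+m)!}\sum_{a>i}|W_a|.
\end{equation}

In a word of $W_a$, particle $n+m$ walks down to position $n+1$, swaps with $a$, and then follows the former path of $a$. So the word is reduced, and its permutation $v_a$ is
$$
a\mapsto n+1,\qquad n+m\mapsto n+1-a,\qquad x\mapsto\begin{cases}n+1-x,&x\le n,\ x\ne a,\\ x+1,&n<x<n+m.\end{cases}
$$

We claim that every reduced word of $v_a$ lies in $W_a$. A particle $x$ with $n<x<n+m$ swaps only with $n+m$. So the letters above $n$ occur once each, in decreasing order, before any letter $n$. After these letters, position $n+1$ can be occupied only by $a$ or $n+m$. Indeed, particles $x<a$ always stay below $a$, and particles $a<x\le n$ always stay below $n+m$. So the letter $n$ occurs exactly once, and it swaps $a$ with $n+m$. Deleting the letters that are at least $n$ leaves a sorting network, which proves the claim.

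Now apply Theorem \ref{T:EG}(i). Let $T$ be an increasing tableau with reading word in $W_a$. Its entries below $n$ form $T_0$. The other entries are read in decreasing order, so they lie in distinct rows and increase from top to bottom. Thus $T$ is determined by its shape $\delta+B$. Conversely, every diagram $\delta+B$ with $|B|=m$, filled in this way, is an increasing tableau with reading word in some $W_a$.

In the reading word of $T_0$, row $j$ carries particle $j$ to position $n$. The letter $n$ is read at the end of row $\min B$, so $a=\min B$. Hence $|W_a|$ is the sum of $f^{\delta+B}$ over sets with $|B|=m$ and $\min B=a$. Substituting in \eqref{E:count} gives the first formula. For the second, sum over all $a$ and use $\sum_a|W_a|=f^\delta\binom{N+m}m$.
\end{proof}

\section{Fluctuations of the top particle}\label{S:fluct}

In this section we prove a Gaussian tail bound for $\theta_n(t)$, and then Theorem \ref{T:clt}. Let $u_k=4^{-k}\binom{2k}k$, and let $\kappa_d=1/(4d^2-1)$ for $d\ne0$. The hook formula and \eqref{E:pair} give, for $A\subset\{1,\dots,n\}$,
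\begin{equation}\label{E:q}
q(A)=\prod_{a\in A}\phi_a\prod_{a<b\in A}(1+\kappa_{b-a}),\qquad\text{where }\phi_a=u_{a-1}u_{n-a}.
\end{equation}
The weights $\phi_a$ are Kerov's transition measure \cite{K} of $\delta$. Comparing residues shows that
$$
G(x):=\frac{\prod_{k=1}^{n-1}(x-k-\frac12)}{\prod_{b=1}^n(x-b)}=\sum_{b=1}^n\frac{\phi_b}{x-b}.
$$
The $\phi_a$ sum to $1$, satisfy $\phi_a=\phi_{n+1-a}$, and first decrease and then increase. Since $u_k\le(k+1)^{-1/2}$,
\begin{equation}\label{E:phi}
\phi_a^2\le\frac1n\Big(\frac1a+\frac1{n+1-a}\Big).
\end{equation}
Define
$$
\Phi_i=\sum_{a>i}\phi_a=\expt\tau_i,\qquad\vartheta(i)=\frac1\pi\arccos\Big(\frac{2i}n-1\Big)=\int_i^n\frac{dx}{\pi\sqrt{x(n-x)}}.
$$
Note that $0<\vartheta(i-1)-\vartheta(i)\le n^{-1/2}$.

\begin{lemma}\label{L:weights}
(i) For $1\le i\le n-1$, $|\Phi_i-\vartheta(i)|\le C/\sqrt{i(n-i)}$.

(ii) For every $a$, $\sum_{b\ne a}\kappa_{a-b}\phi_b\le\phi_a$, with equality if $1<a<n$.

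(iii) For every interval $I\subset\{1,\dots,n\}$,
$$
\sum_{a\in I}\phi_a^2-\sum_{a\ne b\in I}\kappa_{a-b}\phi_a\phi_b\le\frac Cn.
$$
\end{lemma}

\begin{proof}
For (i), we may assume $i\le n/2$. By symmetry, $2\Phi_i-1$ is the sum of $\phi_a$ over $i<a\le n-i$. Likewise, $2\vartheta(i)-1$ is the sum of $\vartheta(a-1)-\vartheta(a)$ over the same range. By Stirling's formula, the two summands differ by $O(n^{-1/2}\min(a,n+1-a)^{-3/2})$. Summing gives (i).

For $1<a<n$, the equality in (ii) is the identity $G(a+\frac12)-G(a-\frac12)=0$. For $a\in\{1,n\}$, use that $\phi_a$ is the largest weight and $\sum_{d\ge1}\kappa_d=1/2$.

By (ii), the left side of (iii) is at most $\phi_1^2+\phi_n^2+\sum_{a\in I,\,b\notin I}\kappa_{a-b}\phi_a\phi_b$. Since $2\phi_a\phi_b\le\phi_a^2+\phi_b^2$ and $\sum_{d\ge e}\kappa_d\le1/e$, for every $k$ we have
$$
\sum_{a\le k<b}\kappa_{b-a}\phi_a\phi_b\le\sum_{a\le k}\frac{\phi_a^2}{k+1-a}+\sum_{b>k}\frac{\phi_b^2}{b-k}.
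$$
By \eqref{E:phi} and Cauchy--Schwarz, this is at most $4n^{-1}\sum_{d\ge1}d^{-2}$. Apply this bound at the two ends of $I$.
\end{proof}

For $z\ge0$, put
$$
\Lambda_i(z)=\expt e^{z\tau_i},\qquad Z_i(z)=\sum_{A\subset\{1,\dots,i\}}z^{|A|}q(A).
$$
By Proposition \ref{P:exact} and \eqref{E:pair},
\begin{equation}\label{E:split}
e^z=\sum_{A\subset\{1,\dots,i\}}\ \sum_{B\subset\{i+1,\dots\}}z^{|A|+|B|}q(A)q(B)\prod_{a\in A,\,b\in B}\frac{d_{ab}^2}{d_{ab}^2-1}\ \ge\ Z_i(z)\Lambda_i(z).
\end{equation}
So a lower bound on $Z_i$ gives an upper bound on $\Lambda_i$.

\begin{prop}\label{P:subg}
For $1\le i\le n-1$ and all real $z$, $\expt e^{z(\tau_i-\Phi_i)}\le e^{Cz^2/n}$.
\end{prop}

\begin{proof}
By \eqref{E:flip}, we may assume $z\ge0$. Let $x_a=z\phi_a$. By \eqref{E:split}, it suffices to show that $\log Z_i(z)\ge\sum_{a\le i}x_a-Cz^2/n$.

The set $I=\{a\le i:x_a\le1\}$ is an interval. For $a\in I$, let $\xi_a$ be independent Bernoulli variables with means $p_a=x_a/(1+x_a)$. Keep only the sets $A\subset I$ in $Z_i$, and apply Harris's inequality:
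$$
Z_i(z)\ge\prod_{a\in I}(1+x_a)\ \expt\prod_{a<b\in I}(1+\kappa_{b-a}\xi_a\xi_b)\ge\prod_{a\in I}(1+x_a)\prod_{a<b\in I}(1+\kappa_{b-a}p_ap_b).
$$
For $a,b\in I$ we have $x_ax_b(1-x_a-x_b)\le p_ap_b\le x_ax_b$. Together with $\log(1+y)\ge y-y^2/2$, this gives
$$
\log(1+\kappa_{b-a}p_ap_b)\ge\kappa_{b-a}\big(x_ax_b-2x_a^3-2x_b^3\big).
$$
Since $\sum_{d\ne0}\kappa_d=1$, it follows that
$$
\log Z_i(z)\ge\sum_{a\le i}x_a-\frac12\Big(\sum_{a\in I}x_a^2-\sum_{a\ne b\in I}\kappa_{a-b}x_ax_b\Big)-2\sum_{a=1}^n\min(x_a,x_a^3).
$$
The bracket is at most $Cz^2/n$ by Lemma \ref{L:weights}(iii). Put $R=2z^2/n$. By \eqref{E:phi}, $x_a^2\le R/\min(a,n+1-a)$, so the last sum is at most
\[
2\int_0^\infty\min\big((R/s)^{1/2},(R/s)^{3/2}\big)\,ds=8R.\qedhere
\]
\end{proof}

\begin{corollary}\label{C:top}
For $t\in[0,1]$ and $\ep>0$, $\prob(|\theta_n(t)-t|>\ep)\le Ce^{-cn\ep^2}$.
\end{corollary}

\begin{proof}
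We have $\expt[\tau_i\mid H_i]=H_i/(N+1)$. By Jensen's inequality, Proposition \ref{P:subg} also holds for $H_i/(N+1)$. Hence
\begin{equation}\label{E:Htail}
\prob\big(|H_i/(N+1)-\Phi_i|\ge y\big)\le2e^{-cny^2}.
\end{equation}
We may assume that $\ep\sqrt n$ exceeds a large constant. If $\theta_n(t)>t+\ep$, then $H_i\le Nt$ for the largest $i$ with $\vartheta(i)>t+\ep$. If $\theta_n(t)<t-\ep$, then $H_i>Nt$ for the largest $i$ with $\vartheta(i)\ge t-\ep$. In either case $1\le i\le n-1$, and Lemma \ref{L:weights}(i) shows that the event in \eqref{E:Htail} occurs with $y=\ep/2$.
\end{proof}

For the central limit theorem we need the logarithmic derivative of $Z_i$. For $z>0$, let $A\subset\{1,\dots,i\}$ be a random set with law $\Q(A)=z^{|A|}q(A)/Z_i(z)$. Define
$$
Y_A(x)=\prod_{a\in A}\frac{x-a}{x-a-\frac12}.
$$

\begin{lemma}\label{L:loop}
For $1\le i\le n-1$,
$$
\frac d{dz}\log Z_i(z)=1-\Phi_i-\sum_{b=i+1}^n\phi_b\big(\expt_\Q Y_A(b)-1\big).
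$$
\end{lemma}

\begin{proof}
The poles of $Y_A$ are zeros of $G$. Summing the residues of $GY_A$ therefore gives $\sum_{b=1}^n\phi_bY_A(b)=1$. Summing the residues of $2Y_A$ gives
$$
|A|=\sum_{a\in A}\ \prod_{b\in A\setminus\{a\}}\frac{a-b+\frac12}{a-b}.
$$
Take expectations, and use \eqref{E:q} to remove $a$ from $A$. We have
$$
(1+\kappa_{a-b})\,\frac{a-b+\frac12}{a-b}=\frac{a-b}{a-b-\frac12},
$$
and $Y_A(a)=0$ when $a\in A$. Thus $\expt_\Q|A|=z\sum_{a\le i}\phi_a\expt_\Q Y_A(a)$. The lemma follows since $\expt_\Q|A|=z\frac d{dz}\log Z_i$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T:clt}]
Let $i/n\to\alpha\in(0,1)$ and $0<z\le\zeta\sqrt n$. Constants in this proof may depend on $\alpha$ and $\zeta$. By \eqref{E:phi}, for $a\le i<b$,
$$
\beta_b:=\sum_{a'\le i}\frac{\phi_{a'}}{2(b-a')-1}\le\frac{C\log n}n,\qquad\sum_{b'>i}\frac{\phi_{b'}}{b'-a}\le\frac{C\log n}n,\qquad\sum_{a'}\phi_{a'}^2\le\frac{C\log n}n.
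$$
Wallis's product gives $\prod_{d\ne0}(1+\kappa_d)=\pi^2/4<3$. So $\Q(A\supset A')\le\prod_{a\in A'}3z\phi_a$ for every $A'$. In particular, for $y_a\ge0$,
\begin{equation}\label{E:dom}
\expt_\Q\prod_{a\in A}(1+y_a)\le\exp\Big(3z\sum_{a\le i}\phi_ay_a\Big).
\end{equation}

We first show that \eqref{E:split} is nearly an equality. For fixed $a\le i$, the numbers $d_{ab}$ with $b>i$ are distinct integers, each at least $d_0=2(i+1-a)$. So $\prod_{b\in B}d_{ab}^2/(d_{ab}^2-1)\le1+1/(d_0-1)$. By \eqref{E:dom}, $e^z\le Z_i\Lambda_ie^{3z\beta_{i+1}}$. Therefore
\begin{equation}\label{E:near}
\log\Lambda_i(z)=z-\log Z_i(z)+o(1).
\end{equation}

Next, by \eqref{E:q},
$$
\Q(a\in A)=z\phi_a\,\expt_\Q\Big[\mathbf 1(a\notin A)\prod_{b\in A\setminus\{a\}}(1+\kappa_{a-b})\Big].
$$
By \eqref{E:dom} and Lemma \ref{L:weights}(ii), the expectation lies between $1-3z\phi_a$ and $e^{3z\phi_a}$. Since $z\phi_a$ is bounded, $\Q(a\in A)=z\phi_a+O(z^2\phi_a^2)$. For $b>i$, expanding the product $Y_A(b)$ gives
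$$
\expt_\Q Y_A(b)-1=\sum_{a\le i}\frac{\Q(a\in A)}{2(b-a)-1}+O(z^2\beta_b^2).
$$
Set $\nu_i=\sum_{b>i}\phi_b\beta_b$. Lemma \ref{L:loop} now reads
$$
\frac d{dz}\log Z_i(z)=1-\Phi_i-z\nu_i+O(z^2n^{-2}\log^2n).
$$
Integrating and using \eqref{E:near}, we get $\log\Lambda_i(z)=z\Phi_i+z^2\nu_i/2+o(1)$.

The quantity $n\nu_i$ is a Riemann sum. By \eqref{E:phi}, its terms are dominated by a multiple of the first integrand below. Substituting $x=p^2/(1+p^2)$ and $y=r^2/(1+r^2)$, and writing $p_0=\sqrt{\alpha/(1-\alpha)}$, we find
\begin{align*}
n\nu_i&\to\frac1{2\pi^2}\int_0^\alpha\!\!\int_\alpha^1\frac{dy\,dx}{(y-x)\sqrt{x(1-x)y(1-y)}}\\
&=\frac2{\pi^2}\int_0^{p_0}\!\!\int_{p_0}^\infty\frac{dr\,dp}{r^2-p^2}=\frac2{\pi^2}\sum_{k\ge0}\frac1{(2k+1)^2}=\frac14.
\end{align*}
Thus $\expt\exp(\zeta\sqrt n(\tau_i-\Phi_i))\to e^{\zeta^2/8}$ for $\zeta\ge0$, and by \eqref{E:flip} for all real $\zeta$. Since $\expt(\tau_i-H_i/N)^2=O(n^{-2})$, the variable $\sqrt n(H_i/N-\Phi_i)$ converges to $\mathcal N(0,1/4)$.

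Finally, $\theta_n(t)\ge t+y/\sqrt n$ if and only if $H_i\le Nt$, where $i$ is the largest index with $\vartheta(i)\ge t+y/\sqrt n$. For this $i$, Lemma \ref{L:weights}(i) gives $\Phi_i=t+y/\sqrt n+O(1/n)$. The theorem follows.
\end{proof}

\section{All trajectories are nearly Lipschitz}\label{S:lip}

We now transfer Corollary \ref{C:top} to every particle.

\begin{proof}[Proof of Theorem \ref{T:main}]
We may assume that $\ep\sqrt n$ exceeds a large constant. Choose a multiple $\Delta$ of $1/N$ in $[\ep/20,\ep/10]$. For $u\in\Delta\Z\cap[-1,1]$, let $x_u$ be the particle at position $n$ at global time $u$. By stationarity, $\theta_{x_u}(u+\cdot)$ has the law of $\theta_n$ on $[0,1]$.

Apply Corollary \ref{C:top} and a union bound. With probability at least $1-C\ep^{-2}e^{-cn\ep^2}$, we have $|\theta_{x_u}(u+r)-r|\le\Delta$ for all such $u$ and all $r\in\Delta\Z\cap[0,1]$. These functions of $r$ are nondecreasing, so on this event
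$$
|\theta_{x_u}(u+r)-r|\le2\Delta\qquad\text{for all }r\in[0,1].
$$

Fix a particle $x$ and times $0\le s<t\le1$, and put $\alpha=\theta_x(s)$. We claim that
\begin{equation}\label{E:one-side}
\theta_x(t)\le\alpha+t-s+5\Delta.
\end{equation}
We may assume that the right side is less than $1$. Choose $u\in\Delta\Z$ with $\alpha+2\Delta<s-u\le\alpha+3\Delta$. Then $-1\le u\le s<t\le u+1$.

Since $\theta_{x_u}(s)\ge s-u-2\Delta>\alpha$, particle $x$ is above $x_u$ at time $s$. It was below $x_u$ at time $u$, and the two swap only once between times $u$ and $u+1$. So $x$ is still above $x_u$ at time $t$. Hence $\theta_x(t)\le\theta_{x_u}(t)\le t-u+2\Delta$, which gives \eqref{E:one-side}.

Reflection replaces an angle $\theta$ by $1-\theta$, up to an error of at most $n^{-1/2}$. Applying \eqref{E:one-side} to the reflected network gives $\theta_x(s)-\theta_x(t)\le t-s+5\Delta+2n^{-1/2}$. Both errors are at most $\ep$.
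\end{proof}

\begin{proof}[Proof of Corollary \ref{C:ellipse}]
Suppose \eqref{E:lip} holds, and let $\alpha=\theta_x(0)$. Then $|\theta_x(1)-(1-\alpha)|\le n^{-1/2}$. Compare time $t$ with times $0$ and $1$. This shows that $\theta_x(t)$ is within $\ep+n^{-1/2}$ of the interval
$$
\big[\,|\alpha-t|,\ \min(\alpha+t,\,2-\alpha-t)\,\big].
$$
The map $\theta\mapsto\cos\pi\theta$ sends this interval to $[\cos\pi(\alpha+t),\cos\pi(\alpha-t)]$. Hence
\begin{equation}\label{E:ellipse}
|\sig_G(x,t)-a_x\cos\pi t|\le\sqrt{1-a_x^2}\,\sin\pi t+\pi(\ep+n^{-1/2}).
\end{equation}
Now take $\ep=C\sqrt{\log n/n}$. The last claim follows from $a_{n-k}=1-2k/n$ and the bound $(1-a)|\cos\pi t|+\sqrt{1-a^2}\sin\pi t\le\sqrt{2(1-a)}$.
\end{proof}

\section{Concentration of the local energy}\label{S:energy}

Fix a positive integer $L$, and let $k=(n-1)L$ and $h=k/N=2L/n$. Define
$$
V_x=\frac{\sig(x,k)-x}L=\frac{\sig_G(x,h)-\sig_G(x,0)}h,\qquad\scrE_L=\frac1n\sum_{x=1}^n\chi(V_x),
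$$
where $\chi(v)=v^2$ for $|v|\le5$ and $\chi(v)=10|v|-25$ otherwise. The function $\chi$ is convex and $10$-Lipschitz. We call $\scrE_L$ the {\bf energy} of the first $k$ swaps. The goal of this section is the following bound.

\begin{prop}\label{P:energy}
Let $\eta>0$. For every sufficiently large $L$ there is $c=c(\eta,L)>0$ such that $\prob(\scrE_L>\pi^2/3+\eta)\le e^{-cn}$ for large $n$.
\end{prop}

Generate $\sig$ from a uniform standard tableau as in Theorem \ref{T:EG}(ii). Let $\la_j$ be the shape formed by the entries at most $N-j$ in the initial tableau. Then $(\la_j)$ is a Markov chain that removes the corner $e$ from $\la$ with probability $f^{\la-e}/f^\la$.

\begin{lemma}\label{L:azuma}
Let $g$ be a function on the subdiagrams of $\delta$ that changes by at most $D$ when one box is removed. For $1\le k<N$,
$$
\prob\big(|g(\la_k)-\expt g(\la_k)|\ge y\big)\le2\exp\Big(-\frac{y^2}{8D^2k}\Big).
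$$
\end{lemma}

\begin{proof}
If $e\ne e'$ are corners of $\la$, then \eqref{E:pair} gives $f^{\la-e-e'}/f^{\la-e}\ge f^{\la-e'}/f^\la$. So we can couple the chains started from $\la$ and $\la-e$ as follows. If the first removes some $e'\ne e$, so does the second. If the first removes $e$, the second removes a corner chosen from the leftover probability. The two diagrams again differ by one box, so we can iterate.

Let $g_j(\la)$ be the expected value of $g$ after $j$ steps from $\la$. The coupling shows that $|g_j(\la)-g_j(\la-e)|\le D$. Since $g_{j+1}(\la)$ is an average of the values $g_j(\la-e)$, the martingale $g_{k-j}(\la_j)$ has increments at most $2D$. Apply Azuma's inequality.
\end{proof}

A {\bf cluster} is a maximal interval $I$ of letters that all occur among $K_1,\dots,K_k$. During these steps, the letters in $I$ permute the particles of $I^+=I\cup\{\max I+1\}$ among themselves. The sets $I^+$ are disjoint, and all other particles stay fixed.

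\begin{lemma}\label{L:clusters}
The clusters are determined by $\la_k$. Given $\la_k$, the subwords of $(K_1,\dots,K_k)$ formed by the letters of different clusters are independent. The law of the subword for $I$ depends only on the boxes of $\delta\setminus\la_k$ in the columns of $I$.
\end{lemma}

\begin{proof}
Call the $k$ largest entries marked. The shadow of the box in row $a$ and column $b$ is the interval $\{b,\dots,n-a\}$. It lists the columns of the corners of $\delta$ that lie weakly below and weakly to the right of the box.

Consider the maximal intervals of columns whose corners are initially marked. The shadow of a marked entry lies in one such interval. Shadows only shrink under sliding, so this remains true, with the same interval.

In each of the first $k$ steps, the hole starts at a marked entry. It is filled by a marked neighbour as long as one exists. That neighbour's shadow contains the shadow of the hole, so it belongs to the same interval. Once the hole has no marked neighbour, every entry it meets afterwards is unmarked.

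Thus the marked entries of each interval move among themselves, and only their relative order affects the columns recorded. Each marked corner records its own column, so these intervals are exactly the clusters. Given $\la_k$, the marked boxes of different intervals are incomparable. Their relative orders are therefore independent uniform linear extensions.
\end{proof}

\begin{proof}[Proof of Proposition \ref{P:energy}]
Let $Q_x$ be the number of swaps of particle $x$ in the first $k$ steps, and set $\gamma_x=10Q_x/L-\chi(V_x)$. Then $\gamma_x\ge0$, since $\chi(v)\le10|v|$. Fix $M$, and define
$$
\Gamma=\sum_{I:\,|I|\le M}\gamma_I,\qquad\text{where }\gamma_I=\sum_{x\in I^+}\gamma_x.
$$
Since $\sum_xQ_x=2k$, we have
\begin{equation}\label{E:EGamma}
\scrE_L\le20-\Gamma/n.
\end{equation}

\emph{Concentration of $\Gamma$.} Each term of $\Gamma$ lies in $[0,D]$, where $D=20\binom{M+1}2$. By Lemma \ref{L:clusters}, given $\la_k$, $\Gamma$ is a sum of at most $n$ independent terms. Its conditional mean is $g(\la_k)$, where $g(\la)$ sums the means of $\gamma_I$ over the clusters of size at most $M$ determined by $\la$. This formula defines $g$ on all subdiagrams of $\delta$.

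Removing one box creates a cluster, alters a cluster, or merges two clusters. So it changes $g$ by at most $2D$. Hoeffding's inequality and Lemma \ref{L:azuma} now give, for large $n$,
\begin{equation}\label{E:Gconc}
\prob(\Gamma\le\expt\Gamma-\eta n/2)\le e^{-cn},\qquad c=c(\eta,L,M)>0.
\end{equation}

\emph{The mean of $\Gamma$.} Write $\Gamma=\sum_x\gamma_x\mathbf 1_x$, where $\mathbf 1_x$ indicates that $x\in I^+$ for a cluster $I$ of size at most $M$. The letter $j$ has occurred exactly when the label at position $j$ has made an upward jump. So $\gamma_x\mathbf 1_x$ is a function of finitely many of the paths in Theorem \ref{T:local}.

If $x/n\to(1+\alpha)/2$, the first $k$ swaps correspond in the limit to local time $Lr$, where $r=\sqrt{1-\alpha^2}$. By Theorem \ref{T:local}(i), our function is almost surely continuous at $U$, and all clusters of $U$ are finite. Fatou's lemma, followed by monotone convergence in $M$, gives
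\begin{align*}
\lim_{M\to\infty}\liminf_{n\to\infty}\frac{\expt\Gamma}n&\ge\frac12\int_{-1}^1\expt\Big[\frac{10\,Q(Lr)}L-\chi\Big(\frac{U(0,Lr)}L\Big)\Big]d\alpha\\
&=20-\frac12\int_{-1}^1\expt\chi\Big(\frac{U(0,Lr)}L\Big)d\alpha.
\end{align*}
Here we used $\expt Q(t)=8t/\pi$.

Since $|U(0,t)|\le Q(t)$, Theorem \ref{T:local}(ii) shows that $U(0,t)/t\to S$ in $L^1$. Also $|S|\le\pi<5$, and the last integrand is at most $80/\pi$. So as $L\to\infty$,
$$
\frac12\int_{-1}^1\expt\chi\Big(\frac{U(0,Lr)}L\Big)d\alpha\to\frac12\int_{-1}^1(1-\alpha^2)\,\frac{\pi^2}2\,d\alpha=\frac{\pi^2}3.
$$
Choose $L$ large and then $M$ large, so that $\expt\Gamma/n\ge20-\pi^2/3-\eta/2$ for large $n$. Then \eqref{E:EGamma} and \eqref{E:Gconc} finish the proof.
\end{proof}

\section{Sine curves and prediction from local speeds}\label{S:sine}

In this section we prove Theorems \ref{T:sine} and \ref{T:predict}. Call a network {\bf $(\eta,L)$-good} if \eqref{E:lip} holds with $\ep=\eta$, and every block of $(n-1)L$ consecutive swaps has energy at most $\pi^2/3+\eta$. The next lemma is deterministic.

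\begin{lemma}\label{L:good}
Consider a sequence of $(\eta_l,L_l)$-good networks with $n_l$ elements, where $\eta_l\to0$ and $L_l/n_l\to0$. There are points $P^x$ in the closed unit disk such that $\max_x\|\sig_G(x,\cdot)-s_{P^x}\|_u\to0$, and their empirical measure converges to $\Arch$.
\end{lemma}

\begin{proof}
By \eqref{E:lip}, every trajectory is within $\pi\eta_l$ of a $\pi$-Lipschitz path in $[-1,1]$. The set of such paths is compact. So subsequential limits exist, both for individual trajectories and for the law of a uniformly chosen trajectory.

\emph{A typical trajectory.} Let $Y$ be a limit in law. Then $Y$ is $\pi$-Lipschitz, $Y(1)=-Y(0)$, and each $Y(t)$ is uniform on $[-1,1]$. Fix $s<t$, and approximate $[s,t]$ by a union of consecutive blocks. Since $\chi$ is convex and $\pi<5$, the energy bound gives
$$
\expt\Big(\frac{Y(t)-Y(s)}{t-s}\Big)^2=\expt\chi\Big(\frac{Y(t)-Y(s)}{t-s}\Big)\le\frac{\pi^2}3.
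$$
By Fatou's lemma,
$$
\expt\int_0^1Y'(t)^2dt\le\frac{\pi^2}3=\pi^2\,\expt\int_0^1Y(t)^2dt.
$$
Because $Y(1)=-Y(0)$, the Fourier series of $Y$ involves only odd multiples of the frequency $\pi$. So $\int Y'^2\ge\pi^2\int Y^2$, with equality only if $Y=s_P$ for some $P$. Equality must therefore hold almost surely. All projections of $P$ are uniform on $[-1,1]$, so $P$ has law $\Arch$ by the Cram\'er--Wold theorem.

\emph{An arbitrary trajectory.} Let $y$ be a subsequential uniform limit of individual trajectories. Then $y(1)=-y(0)$. By the previous step, each $s_P$ with $|P|\le1$ is also a limit of trajectories. No pair of particles swaps twice, so
\begin{equation}\label{E:cross}
y-s_P\text{ cannot take strictly alternating signs at three times in }[0,1].
\end{equation}
For $t\in(0,1)$, let $P(t)$ be the point for which $s_{P(t)}$ agrees with $y$ at times $0$ and $t$. It is continuous in $t$ and has first coordinate $y(0)$. By \eqref{E:ellipse}, $|P(t)|\le1$. If $|P(t)|=1$ for all $t$, then $P(t)$ is constant and $y$ is a sine curve.

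Otherwise, pick $t_0$ with $|P(t_0)|<1$. The difference $y-s_{P(t_0)}$ vanishes at $0$, $t_0$ and $1$. Suppose it is nonzero at a time $t_1$, and let $t_-<t_1<t_+$ be the two neighbouring points of $\{0,t_0,1\}$. Since $t_+-t_-<1$, the sine curve $\cos\pi(t-(t_-+t_+)/2)$ is positive at $t_-$ and $t_+$. Add a small multiple of it, of suitable sign, to $s_{P(t_0)}$. The result is a curve $s_P$ with $|P|<1$ that violates \eqref{E:cross}. Hence $y=s_{P(t_0)}$.

We have shown that every limit of individual trajectories is an $s_P$ with $|P|\le1$. Choose $P^x$ in the disk to minimize $\|\sig_G(x,\cdot)-s_{P^x}\|_u$. By compactness, the largest of these distances tends to $0$. The empirical measure converges by the first step, since $\|s_P-s_{P'}\|_u=|P-P'|$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T:sine}]
For each $\eta$, choose $L(\eta)$ as in Proposition \ref{P:energy}. Given $\ep$, there is an $\eta$ such that all $(\eta,L(\eta))$-good networks with $n$ large satisfy the first conclusion. Otherwise we could choose counterexamples with $\eta_l=1/l$ and $n_l\ge lL(\eta_l)$, contradicting Lemma \ref{L:good}.

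By Theorem \ref{T:main}, Proposition \ref{P:energy} and stationarity, $\sig$ fails to be good with probability at most
$$
C\eta^{-2}e^{-cn\eta^2}+Ne^{-c(\eta,L(\eta))n}.
$$
This proves the upper bound on the failure probability.

For the converse, apply Proposition \ref{P:exact} with $i=n-1$ and $m=30n$. Only $B=\{n,\dots,n+m-1\}$ contributes, and the hook formula gives
$$
\expt\tau_{n-1}^m=\prod_{d=1}^{n-1}\frac{2d-1}{2d-1+m}\ge\frac{(n-1)!}{(32n)^{n-1}}\ge(32e)^{-n}.
$$
On the event $H_{n-1}\le N/2$, we have $\expt[\tau_{n-1}^m\mid H_{n-1}]\le(1/2+m/N)^m\le(3/4)^m$ for large $n$. Therefore, for large $n$,
$$
\prob(H_{n-1}>N/2)\ge(32e)^{-n}-(3/4)^{30n}\ge e^{-5n}.
$$
When $H_{n-1}>N/2$, the trajectory of particle $n$ equals $1$ on $[0,1/2]$. Every sine curve satisfies $s_P(0)+s_P(1/2)=\sqrt2\,s_P(1/4)$. So its distance from that trajectory is at least $(2-\sqrt2)/(2+\sqrt2)>1/6$.
\end{proof}

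\begin{proof}[Proof of Theorem \ref{T:predict}]
Let $X_x(t)=\sig_G(x,t)-1/n$, so that $X_x(t+1)=-X_x(t)$ and $|X_x|\le1$. Let $y_x$ be the projection of $X_x$ onto the span of $\cos\pi t$ and $\sin\pi t$ in $L^2[0,1]$. This projection commutes with time shifts, and $|y_x'|\le2\pi\int_0^1\sin\pi t\,dt=4$. By Theorem \ref{T:sine},
\begin{equation}\label{E:proj}
\max_x\|X_x-y_x\|_u\to0\text{ in probability},\qquad\expt\int_0^1y_J'(t)^2dt\to\frac{\pi^2}3.
\end{equation}

Fix $\eta>0$ and take $L$ as in Proposition \ref{P:energy}. Since $\scrE_L\le20$, we have $\expt\chi(V_J)\le\pi^2/3+\eta+o(1)$.

By stationarity, $\expt[y_J'(0)V_J]$ equals its average over all time shifts by multiples of $1/N$. The functions $X_x$ and $y_x'$ are both antiperiodic, so we may sum by parts:
\begin{align*}
\expt[y_J'(0)V_J]&=\expt\,\frac1N\sum_{j=0}^{N-1}X_J(j/N)\,\frac{y_J'(j/N-h)-y_J'(j/N)}h\\
&=\pi^2\,\expt\int_0^1X_Jy_J\,dt+O(h)=\expt\int_0^1y_J'(t)^2dt+O(h).
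\end{align*}
Averaging over shifts also gives $\expt y_J'(0)^2=\expt\int_0^1y_J'(t)^2dt+o(1)$.

For $|u|\le4$ and all $v$, we have $\chi(v)-2uv+u^2\ge\min((v-u)^2,1)$. Take $u=y_J'(0)$ and $v=V_J$, and use \eqref{E:proj}:
\begin{equation}\label{E:speed}
\limsup_{n\to\infty}\expt\min\big((V_J-y_J'(0))^2,1\big)\le\Big(\frac{\pi^2}3+\eta\Big)-\frac{2\pi^2}3+\frac{\pi^2}3=\eta.
\end{equation}

The coefficients of $\cos\pi t$ and $\sin\pi t$ in $S_h(J,\cdot)$ are
$$
\sig_G(J,0)\qquad\text{and}\qquad\frac{\sig_G(J,h)-\sig_G(J,0)\cos\pi h}{\sin\pi h}=\frac{V_J}\pi+O(h).
$$
The coefficients of $y_J$ are $y_J(0)$ and $y_J'(0)/\pi$. Hence by \eqref{E:proj},
$$
\|\sig_G(J,\cdot)-S_h(J,\cdot)\|_u\le\frac{|V_J-y_J'(0)|}\pi+o(1)\qquad\text{in probability}.
$$
For $\ep\le1$, take $\eta=\ep^3$ and apply Markov's inequality to \eqref{E:speed}.
\end{proof}

\section{Open problems}\label{S:open}

Conjecture 8.2 of \cite{DV} predicts that every trajectory is within $n^{-1/2+o(1)}$ of a sine curve. Corollary \ref{C:ellipse} and its reflection prove this for particles that start within $n^{o(1)}$ positions of an edge. Theorem \ref{T:clt} shows that the exponent cannot be improved. For the other particles we have no polynomial rate. The missing input is a rate for the convergence of $U(0,t)/t$, together with a quantitative local limit theorem.

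Conjecture 8.4 of \cite{DV} predicts that the permutation matrices deviate from their limit, in the weak topology, with probability at most $e^{-cn^2}$. Theorem \ref{T:sine} gives only $e^{-cn}$ for this event. Our lower bound uses a single atypical particle, which the weak topology does not detect, so it is consistent with that conjecture.

Finally, we do not know whether the factor $\sqrt{\log n}$ in Corollary \ref{C:ellipse} is necessary.

\end{document}
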